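\documentclass[11pt,a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Global holonomy rigidity for Euclidean cone-manifolds with cone-angles less than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
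\maketitle

\begin{abstract}
We show that the linear holonomy of a complete non-compact Euclidean cone-3-manifold with cone-angles less than $2\pi$ is determined by the cone-angles and by its restriction to one end. The singular graph is arbitrary, and the structures compared need not be close. If the end is spherical and contains at most three singular edges, the cone-angles alone suffice. In every dimension we prove an analogous theorem under Euclidean volume growth, and we show that the cone-angles of a closed Euclidean cone-manifold determine its full holonomy up to affine conjugation if they are at most $\pi$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ be a \emph{Euclidean cone-manifold} of dimension $n\ge3$. By this we mean a connected, oriented PL-manifold with a complete path metric and a locally finite triangulation by Euclidean simplices. Near an interior point of a $k$-simplex, $Z$ is modelled on $\R^k\times C(L)$. Here $C(L)$ is the Euclidean cone over a sphere $L$ glued from spherical simplices, the \emph{link}. For $k=n-2$ the link is a circle, and its length is the \emph{cone-angle}.

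We fix a union $\Sigma$ of $(n-2)$-simplices which contains all those of cone-angle different from $2\pi$. These simplices are called \emph{edges}, whatever the dimension. An edge $e$ has a cone-angle $\alpha_e$ and a \emph{curvature} $\kappa_e=2\pi-\alpha_e$. Throughout we assume $\alpha_e\le2\pi$. The \emph{smooth part} $M=Z\setminus\Sigma$ is a flat Riemannian manifold. It has a holonomy representation $\hol:\pi_1M\to\operatorname{Isom}^+\R^n$, with linear part $\lambda:\pi_1M\to\SO(n)$.

Parallel transport around a meridian $\mu_e$ is the rotation by $\kappa_e$ in the oriented normal plane of $e$. Let $v_1,v_2$ be a positive orthonormal basis of this plane. A lift $\sigma:\pi_1M\to\Spin(n)$ of $\lambda$ is called a \emph{spin holonomy} if
\begin{equation}\label{standard}
\sigma(\mu_e)=\cos\tfrac{\kappa_e}{2}+\sin\tfrac{\kappa_e}{2}\,v_1v_2
\end{equation}
for all meridians. It exists if $w_2(Z)=0$, so always for $n=3$, cf.~Lemma \ref{lift}.

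A second cone-manifold $Z'$ has the same \emph{topological type} if we are given an orientation preserving PL-homeomorphism $f:(Z,\Sigma)\to(Z',\Sigma')$. We use $f$ to identify the fundamental groups and, after subdivision, the edges. By an \emph{end} of $Z$ we mean an unbounded component $U$ of the complement of a compact set. Two representations of $\pi_1M$ are \emph{conjugate on $U$} if their restrictions to $\pi_1(U\cap M)$ are conjugate.

The basic question is how much of the geometry is determined by the topological type and the cone-angles. It goes back to J.J.~Stoker \cite{St}, who asked whether the dihedral angles of a convex polyhedron determine its face angles.

For closed hyperbolic cone-3-manifolds with cone-angles less than $2\pi$, local rigidity was proved by C.D.~Hodgson and S.P.~Kerckhoff \cite{HK} in the absence of vertices, and by H.~Wei{\ss} \cite{W2} in general. R.~Mazzeo and G.~Montcouquiol \cite{MM} obtained infinitesimal rigidity in the hyperbolic and the Euclidean case.

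Global results for cone-angles at most $\pi$ are due to S.~Kojima \cite{Ko} and Wei{\ss} \cite{W1}, and to J.~Porti and Wei{\ss} \cite{PW} in the Euclidean case. Their proofs deform the cone-angles. Beyond $\pi$, singular edges can collide along the way, cf.~\cite{Yo}. For convex polyhedra, Stoker's problem has been solved by J.~Wang and Z.~Xie \cite{WX} in Euclidean space, and by S.~Li and X.~Xiang \cite{LX} in hyperbolic 3-space.

Non-compact Euclidean cone-manifolds are the natural models for such collisions, and for the splittings of vertices studied in \cite{MW}. For them we obtain a global theorem in the whole range of cone-angles.

\begin{thm}[Non-compact case]\label{main}
Let $Z$ and $Z'$ be non-compact Euclidean cone-3-manifolds of the same topological type, with $\alpha_e\le\alpha'_e\le2\pi$ for all edges. If spin holonomies $\sigma$ and $\sigma'$ are conjugate on one end, then they are conjugate on $\pi_1M$, and $\alpha_e=\alpha'_e$ for all edges.
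\end{thm}

The graph $\Sigma$ may be knotted, may be infinite, and may have vertices of any valency. Some condition at infinity is necessary, since links with four or more cone-points can be deformed with fixed cone-angles. For small ends the condition is automatic.

\begin{cor}\label{three}
Suppose that $(Z,\Sigma)$ has an end homeomorphic to $(S^2,P)\times(0,\infty)$, where $P$ consists of at most three points. Then the cone-angles determine the linear holonomy of $Z$ up to conjugation.
\end{cor}

As in Stoker's problem, face angles are then determined as well, cf.~Corollary \ref{faces}. Lengths are not, as one sees by translating the faces of a convex polyhedron and doubling.

The method is not tied to dimension 3. We say that $Z$ has \emph{Euclidean volume growth} if $\vol B_r(x)\ge cr^n$ for some $x\in Z$, some $c>0$ and all $r>0$.

\begin{thm}\label{higher}
The statement of Theorem \ref{main} holds in every dimension $n\ge3$ if $Z$ has Euclidean volume growth. Moreover, in this case any element of $\Spin(n)$ which conjugates $\sigma'$ to $\sigma$ on the end does so on $\pi_1M$.
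\end{thm}

\begin{thm}[Closed case]\label{closed}
Let $Z$ and $Z'$ be closed Euclidean cone-manifolds of dimension $n\ge3$ and of the same topological type. Suppose that every edge satisfies $\alpha_e\le\alpha_e'\le\pi$ or $\alpha_e\le\alpha'_e=2\pi$. Then $\alpha_e=\alpha'_e$ for all edges, and $\hol$ and $\hol'$ are conjugate by an affine automorphism of $\R^n$. If $\lambda$ is irreducible, this automorphism is a similarity.
\end{thm}

For $n=3$ see \cite{PW}. The point here is that the dimension and the singular strata are arbitrary. The bound $\pi$ is optimal, cf.~Remark \ref{sharp}.

These results fall short of the problem which motivated them, namely global rigidity of closed hyperbolic cone-3-manifolds with vertices and cone-angles less than $2\pi$. We do not prove that statement, nor its closed Euclidean analogue beyond $\pi$. Our conclusions also concern holonomy representations rather than isometry classes.

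The proofs use a twisted Dirac operator. The passage from parallel spinors at infinity to global ones follows E.~Witten's proof of the positive mass theorem \cite{Wi}, see also \cite{GL}. Twisting with the spinor bundle of the comparison metric is an idea of M.~Llarull \cite{Ll}, which \cite{WX} applied to Stoker's problem. The analysis on cones follows \cite{Cho} and \cite{BS}, and a general theory for stratified spaces is in \cite{AG}. We include a direct proof of what we need. Theorem \ref{closed} rests on a twisted version of J.~Cheeger's vanishing theorem \cite{Ch}.

\section{Dirac operators on Euclidean cone-manifolds}

A \emph{flat Clifford module} on $M$ is a Hermitian vector bundle $\cS$ with a flat unitary connection $\nabla$ and a parallel, skew-Hermitian Clifford multiplication $c$, where $c(v)^2=-|v|^2$. Its Dirac operator $D=\sum_ic(v_i)\nabla_{v_i}$ satisfies $D^2=\nabla^*\nabla$. In particular
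\begin{equation}\label{bochner}
\|D\varphi\|=\|\nabla\varphi\|\qquad\text{for }\varphi\in C_0^\infty(M;\cS).
\end{equation}
Unlabelled norms and inner products are those of $L^2$.

Let $D_{min}$ be the closure of $D$ on $C_0^\infty(M;\cS)$. Let $D_{max}$ be its extension to all $\psi\in L^2$ with $D\psi\in L^2$, in the sense of distributions on $M$. The aim of this section is a criterion for $D_{min}=D_{max}$.

\subsection{The operator on a link}

Let $\cS$ be a flat Clifford module on the smooth part of a cone $C(L)$ of dimension $m\ge2$. Let $N$ be the smooth part of $L=\{r=1\}$, and put $p=(m-1)/2$ and $\nu=c(\partial_r)$. We identify the fibres of $\cS$ along rays by parallel transport. With a local orthonormal frame $v_2,\dots,v_m$ of $N$ we have
\begin{equation}\label{polar}
D=\nu\Bigl(\partial_r+\frac{B+p}{r}\Bigr),\qquad B=-\nu\sum_{i=2}^mc(v_i)\nabla_{v_i}-p.
\end{equation}
Using $\nabla_{v_i}\partial_r=v_i$, one checks that $B$ is symmetric on $C_0^\infty(N;\cS)$ and that $B\nu=-\nu B$.

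\begin{lemma}\label{friedrich}
If $m\ge3$, then $\|B\varphi\|\ge p\|\varphi\|$ for all $\varphi\in C_0^\infty(N;\cS)$.
\end{lemma}

\begin{proof}
Extend $\varphi$ constantly in $r$. By \eqref{polar},
$$
D^2\varphi=-\Bigl(\partial_r+\frac{p-B}{r}\Bigr)\frac{(p+B)\varphi}{r}=r^{-2}(B+p)(B+1-p)\varphi.
$$
Let $\nabla^N$ be the restriction of $\nabla$ to $N$. Since $D^2=\nabla^*\nabla$, we get
$$
\|\nabla^N\varphi\|^2=\langle(B+p)(B+1-p)\varphi,\varphi\rangle .
$$
The Schwarz inequality gives $\|(B+p)\varphi\|^2\le2p\|\nabla^N\varphi\|^2$. Now
$$
2p(B+1-p)-(B+p)=(2p-1)(B-p).
$$
Hence $(2p-1)\bigl(\|B\varphi\|^2-p^2\|\varphi\|^2\bigr)\ge0$, and $2p-1>0$.
\end{proof}

For $m=2$ this argument gives no information, and the cone-angle enters. Let $L=\R/\alpha\Z$, with coordinate $\theta$. The endomorphism $J=c(\partial_r)c(\partial_\theta)$ of $\cS|_L$ is parallel and satisfies $J^2=-1$. Let $\cS^\pm$ be its eigenbundles for $\pm i$, and let $h$ be parallel transport once around $L$ in the direction of increasing $\theta$.

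\begin{lemma}\label{circle}
Suppose that all eigenvalues of $h$ on $\cS^+$ are of the form $e^{is}$ with $0\le s\le2\pi-\alpha$. Then $\spec B\cap(-\frac12,\frac12)=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{polar}, $B+\frac12=-J\nabla_{\partial_\theta}$. On $\cS^+$ its eigenvalues are therefore the numbers $(2\pi j-s)/\alpha$ with $j\in\Z$. These are $\le0$ for $j\le0$ and $\ge1$ for $j\ge1$. Finally, $\nu$ maps $\cS^+$ isomorphically onto $\cS^-$ and anticommutes with $B$.
\end{proof}

We call a flat Clifford module on $M$ \emph{admissible} if, for every edge, its restriction to the 2-dimensional normal cone satisfies the hypothesis of Lemma \ref{circle}. No condition is imposed at strata of higher codimension.

\subsection{Essential selfadjointness}

\begin{prop}\label{selfadjoint}
If $\cS$ is admissible, then $D_{min}=D_{max}$.
\end{prop}

\begin{proof}
Multiplication by a bounded Lipschitz function $\chi$ on $Z$ preserves both domains, and $D(\chi\psi)=\chi D\psi+c(d\chi)\psi$. Since $Z$ is complete, there are compactly supported cut-off functions $\chi_j\to1$ with $|d\chi_j|\le1/j$. It thus suffices to treat sections $\psi\in\dom D_{max}$ with compact support in $Z$.

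Say that a point has \emph{depth} at most $m$ if it lies in $M$, or if near it $(Z,\Sigma)$ is modelled on $\R^k\times C(L)$ with $\dim C(L)\le m$. We prove the following by induction on $m$, for all $Z$ and $\cS$ at once:
\begin{quote}
If $\psi\in\dom D_{max}$ has compact support consisting of points of depth at most $m$, then $\psi\in\dom D_{min}$.
\end{quote}
For support in $M$ this is elliptic regularity, which starts the induction at $m=1$.

Let $m\ge2$. Using a partition of unity and rescaling, we may assume that $\psi$ is supported in the subset $\{r<1\}$ of a model $\R^k\times C(L)$ with $\dim C(L)=m$. Points with $r>0$ have depth at most $m-1$. The module is pulled back from $C(L)$, and convolution in $\R^k$ commutes with $D$. We may therefore assume that the first derivatives of $\psi$ along $\R^k$ are in $L^2$. Then $D_C\psi\in L^2$, where $D_C$ is the Dirac operator \eqref{polar} of the factor $C(L)$.

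\medskip\noindent
\emph{Step 1: $B$ is essentially selfadjoint, and $\spec\bar B\cap(-\frac12,\frac12)=\emptyset$.}

For $m=2$ the link is a circle and Lemma \ref{circle} applies. Let $m\ge3$ and $\varphi\in\dom B_{max}$. Choose a real function $\chi\in C_0^\infty(\frac12,2)$ with $\int\chi^2\,dr=1$. The section $\chi(r)\varphi$ lies in the maximal domain of $D_C$ and is supported away from the tip. The restriction of $\cS$ to $C(L)$ is admissible. By induction, $\chi\varphi$ is thus the limit in the graph norm of sections $\psi_j$ which are smooth and compactly supported in the smooth part of $C(L)$.

By \eqref{bochner}, the sequence $\nabla\psi_j$ converges in $L^2$. Hence the sections
$$
\varphi_j=\int\chi(r)\psi_j(r,\cdot)\,dr\in C_0^\infty(N;\cS)
$$
converge to $\varphi$ in $L^2$, and $\nabla^N\varphi_j$ and $B\varphi_j$ are Cauchy sequences. So $\varphi\in\dom B_{min}$. The spectral gap now follows from Lemma \ref{friedrich}.

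\medskip\noindent
\emph{Step 2: Decay at the tip.}

Let $H=L^2(\R^k\times N;\cS)$. The operator $B$ acts on $H$ through the second variable, and Step 1 remains true for it. The functions $u=r^p\psi$ and $g=-\nu r^pD_C\psi$ belong to $L^2((0,1);H)$, and
$$
u'+r^{-1}Bu=g
$$
holds weakly. By Step 1 this equation may be tested against all elements of $\dom\bar B$. We can therefore apply a spectral projection $P$ of $\bar B$ belonging to a bounded interval. The result is an ordinary differential equation with bounded operator coefficient.

If the interval lies in $[\frac12,\infty)$, then
$$
Pu(r)=r^{-\bar B}w+\int_0^r(s/r)^{\bar B}Pg(s)\,ds
$$
for some $w\in PH$. The integral is bounded, while $\|r^{-\bar B}w\|_H\ge r^{-1/2}\|w\|_H$. As $u$ is square integrable, $w=0$. If the interval lies in $(-\infty,-\frac12]$, we use that $u$ vanishes near $r=1$ and get
$$
Pu(r)=-\int_r^1(s/r)^{\bar B}Pg(s)\,ds.
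$$
Exhausting the two half-lines, we obtain for almost all $r$
$$
\|u(r)\|_H\le\int_0^r\|g(s)\|_H\,ds+r^{1/2}\int_r^1s^{-1/2}\|g(s)\|_H\,ds.
$$
The first term is $o(r^{1/2})$. For $r<\delta<1$ the last integral is at most $|\log r|^{1/2}\|g\|_{L^2((0,\delta);H)}+C_\delta$. Since $\delta$ is arbitrary, it follows that
\begin{equation}\label{decay}
\|u(r)\|_H^2=o(r|\log r|)\qquad\text{as }r\to0.
\end{equation}

\medskip\noindent
\emph{Step 3: Cutting off.}

Let $\chi_\varepsilon(r)$ be $0$ for $r\le\varepsilon^2$, equal to $1$ for $r\ge\varepsilon$, and affine in $\log r$ in between. By \eqref{decay},
$$
\|c(d\chi_\varepsilon)\psi\|^2=\frac{1}{|\log\varepsilon|^2}\int_{\varepsilon^2}^\varepsilon\frac{\|u(r)\|_H^2}{r^2}\,dr
\le\frac{o(1)}{|\log\varepsilon|^2}\int_{\varepsilon^2}^\varepsilon\frac{|\log r|}{r}\,dr=o(1).
$$
Thus $\chi_\varepsilon\psi\to\psi$ in the graph norm. By induction $\chi_\varepsilon\psi\in\dom D_{min}$, and hence $\psi\in\dom D_{min}$.
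\end{proof}

Together with \eqref{bochner} this yields:

\begin{cor}\label{parallel}
If $\cS$ is admissible, then every $\psi\in L^2$ with $D\psi=0$ on $M$ is parallel.
\end{cor}

\section{An existence theorem for parallel sections}

In this section $Z$ is non-compact and $U$ is an end, say a component of $Z\setminus K$. We consider an admissible module $\cS$ and a non-zero parallel section $\psi_0$ of $\cS$ over $U\cap M$. The set $U\cap M$ is connected, so $|\psi_0|$ is constant.

Since the cone-angles are at most $2\pi$, $Z$ is an Alexandrov space of non-negative curvature. It therefore satisfies the Bishop--Gromov inequality: $r^{-n}\vol B_r(x)$ is non-increasing in $r$, cf.~\cite{BGP}. The following consequence is standard.

\begin{lemma}\label{infinite}
$U$ has infinite volume.
\end{lemma}

\begin{proof}
Let $K_1\supset K$ be a compact set of positive volume and of diameter $d$. Let $x\in U$ have distance $t>0$ from $K_1$. Then $B_t(x)\subset U$ and $K_1\subset B_{t+2d}(x)\setminus B_t(x)$. Hence
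$$
\vol K_1\le\bigl((1+2d/t)^n-1\bigr)\vol B_t(x).
$$
Now let $t\to\infty$.
\end{proof}

Choose a Lipschitz function $\chi$ which is supported in $U$ and equals $1$ on $U$ outside a compact subset of $Z$. Put $\psi_1=\chi\psi_0$, extended by zero. Then $D\psi_1$ and $\nabla\psi_1$ are bounded and compactly supported in $Z$. On the other hand, $\psi_1\notin L^2$ by Lemma \ref{infinite}.

\begin{lemma}\label{mass}
$\|\nabla(\psi_1+\varphi)\|=\|D(\psi_1+\varphi)\|$ for all $\varphi\in\dom D_{min}$.
\end{lemma}

\begin{proof}
By \eqref{bochner} and approximation we may assume $\varphi\in C_0^\infty(M;\cS)$. We have $\nabla\psi_1=d\chi\otimes\psi_0$ and $D\psi_1=c(d\chi)\psi_0$, so $|\nabla\psi_1|=|D\psi_1|$ pointwise. Furthermore
$$
\langle\nabla\psi_1,\nabla\varphi\rangle=\langle\psi_1,\nabla^*\nabla\varphi\rangle=\langle\psi_1,D^2\varphi\rangle=\langle D\psi_1,D\varphi\rangle.
$$
Expanding both squares and using \eqref{bochner} gives the claim.
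\end{proof}

\begin{thm}\label{existence}
$\cS$ has a non-zero parallel section over $M$.
\end{thm}

\begin{proof}
Suppose not. Then there are finitely many loops whose holonomies have no common non-zero fixed vector. Let $\Omega$ be a connected, relatively compact domain in $M$ with smooth boundary which contains these loops. By Rellich's lemma,
$$
\|\xi\|_{L^2(\Omega)}\le C\|\nabla\xi\|_{L^2(\Omega)}
$$
for all $\xi\in C_0^\infty(M;\cS)$.

Let $K_1\subset Z$ be the support of $d\chi$. As $Z$ is connected and locally bi-Lipschitz to $\R^n$, the Poincar\'e inequality gives
$$
\|a\|_{L^2(K_1)}\le C\bigl(\|da\|+\|a\|_{L^2(\Omega)}\bigr)
$$
for compactly supported Lipschitz functions $a$. We apply this to $a=|\xi|$, for which $|da|\le|\nabla\xi|$. With \eqref{bochner} we obtain
$$
|\langle D\psi_1,\xi\rangle|\le C\|\xi\|_{L^2(K_1)}\le C'\|D\xi\|.
$$
By the Riesz representation theorem there is $\varphi\in L^2$ with $\langle\varphi,D\xi\rangle=\langle D\psi_1,\xi\rangle$ for all $\xi$. Thus $\varphi\in\dom D_{max}$ and $D\varphi=D\psi_1$.

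Proposition \ref{selfadjoint} shows that $\varphi\in\dom D_{min}$. By Lemma \ref{mass}, $\psi_1-\varphi$ is parallel. It is non-zero because $\varphi\in L^2$ and $\psi_1\notin L^2$. This is a contradiction.
\end{proof}

The section just found need not agree with $\psi_0$ on $U$. To achieve this we assume Euclidean volume growth and use two known results.

\begin{itemize}
\item An $n$-dimensional Alexandrov space of non-negative curvature satisfies the condition $CD(0,n)$, by \cite{Pe}.
\item A $CD(0,n)$-space with Euclidean volume growth satisfies the isoperimetric inequality $\vol^+(A)\ge c\,(\vol A)^{(n-1)/n}$ for bounded Borel sets $A$, by \cite[Theorem 1.1]{BK}. Here $\vol^+$ is the Minkowski content of the boundary and $c>0$.
\end{itemize}
By the coarea formula one obtains, as usual, the Sobolev inequality
\begin{equation}\label{sobolev}
\|a\|_{L^{2n/(n-2)}}\le C\|da\|
\end{equation}
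for compactly supported Lipschitz functions $a$ on $Z$.

\begin{thm}\label{extension}
If $Z$ has Euclidean volume growth, then $\psi_0$ extends to a parallel section over $M$.
\end{thm}

\begin{proof}
An $L^2$-section orthogonal to $D(C_0^\infty(M;\cS))$ is parallel by Corollary \ref{parallel}. It therefore vanishes by Lemma \ref{infinite}. So there are $\varphi_j\in C_0^\infty(M;\cS)$ with $D\varphi_j\to-D\psi_1$ in $L^2$.

We apply \eqref{sobolev} to $|\varphi_j-\varphi_l|$ and use \eqref{bochner}. This shows that the $\varphi_j$ converge to some $\varphi$ in $L^{2n/(n-2)}$. By Lemma \ref{mass}, $\|\nabla(\psi_1+\varphi_j)\|\to0$. Hence $\psi=\psi_1+\varphi$ is parallel.

On $U\cap M$ the section $\psi-\psi_0$ has constant length, and outside a compact set it equals $\varphi\in L^{2n/(n-2)}$. Since $U$ has infinite volume, $\psi=\psi_0$ on $U\cap M$.
\end{proof}

\section{Parallel sections and the holonomy representation}

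\subsection{The non-compact case}

\begin{lemma}\label{lift}
If $w_2(Z)=0$, then a spin holonomy exists.
\end{lemma}

\begin{proof}
The union of $M$ and the open edges is an open subset of $Z$. It becomes a smooth manifold if we rescale the angular coordinate around each edge to have period $2\pi$. Choose a spin structure on it. Its restriction to the flat manifold $M$ defines a lift $\sigma$ of $\lambda$.

To compute $\sigma(\mu_e)$, round off the tip of the normal cone in a rotationally symmetric way. Parallel transport of spinors along a concentric circle is then $\exp(\frac t2v_1v_2)$, where $t$ is the total curvature enclosed. The sign is fixed by continuity, starting from the centre. Outside the rounded part $t=\kappa_e$, which gives \eqref{standard}.
\end{proof}

Let $\sigma$ be a spin holonomy of $Z$ and let $S$ be the associated complex spinor bundle. It is a flat Clifford module on $M$.

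\begin{lemma}\label{twist}
Let $W$ be a flat Hermitian bundle on $M$. Suppose that for every edge $e$ the eigenvalues of its holonomy around $\mu_e$ are of the form $e^{iw}$ with $|w|\le\kappa_e/2$. Then $\Hom(W,S)$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{standard}, $h=\exp(\frac{\kappa_e}2J)$ on $S$. On $\Hom(W,S)^+=\Hom(W,S^+)$ the eigenvalues of $h$ are therefore $e^{i(\kappa_e/2-w)}$, and $0\le\kappa_e/2-w\le\kappa_e$.
\end{proof}

In dimension 3 we identify $\Spin(3)$ with $\SU(2)$. The next theorem shows that $\sigma$ is unique among a class of representations which need not come from any geometric structure.

\begin{thm}\label{representations}
Let $Z$ be a non-compact Euclidean cone-3-manifold with spin holonomy $\sigma$. Let $\tau:\pi_1M\to\SU(2)$ be a representation with
$$
\tr\tau(\mu_e)\ge2\cos\tfrac{\kappa_e}2\qquad\text{for all edges }e.
$$
If $\tau$ and $\sigma$ are conjugate on one end, then they are conjugate.
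\end{thm}

\begin{proof}
Let $W$ be the flat $\C^2$-bundle associated with $\tau$. Since $0\le\kappa_e/2<\pi$, the trace condition is precisely the hypothesis of Lemma \ref{twist}. The conjugation on the end $U$ defines a non-zero parallel section of $\Hom(W,S)$ over $U\cap M$.

Theorem \ref{existence} provides a parallel section over $M$, that is, a matrix $T\ne0$ with $T\tau(\gamma)=\sigma(\gamma)T$ for all $\gamma\in\pi_1M$. The space of complex $2\times2$-matrices splits as $\mathbb H\oplus i\mathbb H$, where $\mathbb H$ denotes the quaternions. Left and right multiplication by $\SU(2)$ preserve both summands. Hence some non-zero quaternion $q$ intertwines $\tau$ and $\sigma$, and $q/|q|\in\SU(2)$ conjugates them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\tr\sigma'(\mu_e)=2\cos(\kappa'_e/2)\ge2\cos(\kappa_e/2)$, so Theorem \ref{representations} applies to $\tau=\sigma'$. Comparing the traces of the meridians then gives $\kappa'_e=\kappa_e$.
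\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Let $Z'$ have the same topological type and the same cone-angles as $Z$, and choose spin holonomies $\sigma$ and $\sigma'$. The fundamental group of the smooth part of the end is generated by at most three meridians whose product is trivial. Adding trivial generators if necessary, we write them as $a$, $b$ and $(ab)^{-1}$. On these elements $\sigma$ and $\sigma'$ have the same traces.

For unit quaternions $x$ and $y$, the real parts of $x$, $y$ and $xy$ determine the lengths of the imaginary parts of $x$ and $y$ and their scalar product. They therefore determine the pair $(x,y)$ up to conjugation. So $\sigma$ and $\sigma'$ are conjugate on the end, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{faces}
In the situation of Theorem \ref{main} or Corollary \ref{three}, suppose that $f$ maps a triangle $F$ of $Z$ simplicially onto a triangle $F'$ of $Z'$. If two sides of $F$ have cone-angle less than $2\pi$, then the angle between them equals the corresponding angle of $F'$.
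\end{cor}

\begin{proof}
Let $\beta$ be the angle. Orient the two sides away from their common vertex, and let $\mu_1,\mu_2$ be their meridians, joined to a base point in $F$ by paths in $F$. By \eqref{standard},
$$
\tfrac12\tr\sigma(\mu_1\mu_2)=\cos\tfrac{\kappa_1}2\cos\tfrac{\kappa_2}2-\sin\tfrac{\kappa_1}2\sin\tfrac{\kappa_2}2\cos\beta.
$$
The same formula holds in $Z'$, and the two sines do not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Choose the base point in $U\cap M$, and let $g\in\Spin(n)$ satisfy $g\sigma'(\gamma)g^{-1}=\sigma(\gamma)$ for all $\gamma\in\pi_1(U\cap M)$. Let $W$ be the flat bundle associated with $\sigma'$ and the complex spinor representation. Its holonomy around $\mu_e$ has eigenvalues $e^{\pm i\kappa'_e/2}$, so $\Hom(W,S)$ is admissible by Lemma \ref{twist}.

The element $g$ defines a parallel section of $\Hom(W,S)$ over $U\cap M$. By Theorem \ref{extension} it extends to $M$. Since the spinor representation is faithful, $g\sigma'(\gamma)g^{-1}=\sigma(\gamma)$ for all $\gamma\in\pi_1M$. The traces of the meridians again give $\kappa'_e=\kappa_e$.
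\end{proof}

\subsection{The closed case}

Now let $Z$ and $Z'$ be as in Theorem \ref{closed}. There is no end to supply a parallel section, and we use a cohomology class instead. Let $E=f^*TM'$ be the flat Euclidean bundle on $M$ with holonomy $\lambda'$. We consider
$$
\cS=\Lambda^\bullet T^*M\otimes E\otimes\C,\qquad c(v)=v^\flat\wedge{}-\iota_v .
$$
The Dirac operator of this module is the Hodge--Dirac operator $d+\delta$.

\begin{lemma}\label{forms}
$\cS$ is admissible.
\end{lemma}

\begin{proof}
Fix an edge, with cone-angles $\alpha$ and $\alpha'$. Forms along the edge are unaffected by $h$ and $J$, so it suffices to consider the exterior algebra of the normal plane. In even degrees $h$ is the identity. In degree one $J$ is the rotation by $\pi/2$, and $h$ is the rotation by $2\pi-\alpha$. On the $i$-eigenspace of $J$ the eigenvalues of $h$ are thus $1$ and $e^{-i\alpha}$.

On $E$ the eigenvalues are $1$ and $e^{\pm i\alpha'}$. If $\alpha'=2\pi$, the eigenvalues on $\cS^+$ are $e^{is}$ with $s=0$ or $s=2\pi-\alpha$. If $\alpha\le\alpha'\le\pi$, we get in addition
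$$
s=\alpha',\qquad 2\pi-\alpha',\qquad \alpha'-\alpha,\qquad 2\pi-\alpha-\alpha'.
$$
All these numbers lie in $[0,2\pi-\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $\omega'$ be the identity of $TM'$, viewed as a parallel $TM'$-valued 1-form, and let $\omega=f^*\omega'$. Since $f$ is a PL-homeomorphism of compact polyhedra, it is bi-Lipschitz. So $\omega$ is a bounded, weakly closed $E$-valued 1-form. Write
$$
\omega=A+\lim_{j\to\infty}d\xi_j\qquad\text{in }L^2,
$$
where $\xi_j\in C_0^\infty(M;E)$ and $A$ is orthogonal to $dC_0^\infty(M;E)$. Then $dA=0$ and $\delta A=0$. By Lemma \ref{forms} and Corollary \ref{parallel}, $A:TM\to E$ is parallel.

We claim that $A$ is an isomorphism. The orthogonal complement $E_0$ of its image is a parallel subbundle of $E$, and hence corresponds to a parallel subbundle of $TM'$. Let $P$ be the orthogonal projection onto it and put $\eta=f^*(\star'P\omega')$, where $\star'$ is the Hodge star of $M'$. This is a bounded, weakly closed $(n-1)$-form with values in $E_0$. Therefore
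$$
\int_M\langle d\xi_j\wedge\eta\rangle=0\qquad\text{and}\qquad\langle A\wedge\eta\rangle=0.
$$
It follows that
$$
0=\int_M\langle\omega\wedge\eta\rangle=\int_{M'}|P\omega'|^2=\operatorname{rank}E_0\cdot\vol Z',
$$
which proves the claim.

On the universal cover, $A$ becomes an invertible matrix with $A\lambda(\gamma)=\lambda'(\gamma)A$. Comparing the eigenvalues of the meridians gives $\alpha_e=\alpha'_e$ in both cases of the hypothesis.

It remains to compare the translational parts $t(\gamma)$ and $t'(\gamma)$ of $\hol(\gamma)$ and $\hol'(\gamma)$. On $\widetilde M$ consider the $\R^n$-valued function
$$
G=\dev'\circ f-A\circ\dev .
$$
We regard the $\xi_j$ as $\lambda'$-equivariant functions on $\widetilde M$. Then $d\xi_j\to dG$ in $L^2_{loc}$. By the Poincar\'e inequality there are constants $b_j\in\R^n$ with $\xi_j+b_j\to G$ in $L^2_{loc}$. Consequently
$$
t'(\gamma)-At(\gamma)=G\circ\gamma-\lambda'(\gamma)G=\lim_{j\to\infty}\bigl(b_j-\lambda'(\gamma)b_j\bigr)
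$$
for every $\gamma\in\pi_1M$. The coboundaries $\gamma\mapsto b-\lambda'(\gamma)b$ form a finite-dimensional vector space, which is closed under pointwise limits. Hence $t'(\gamma)-At(\gamma)=b-\lambda'(\gamma)b$ for some $b\in\R^n$. This says that $x\mapsto Ax+b$ conjugates $\hol$ to $\hol'$.

Finally, $A^tA$ is symmetric and commutes with $\lambda$. If $\lambda$ is irreducible, $A^tA$ is a scalar, and $A$ is a similarity.
\end{proof}

\begin{rem}\label{sharp}
Let $Q$ be a trapezoid with angles $\frac\pi2$, $\frac\pi2$, $\frac\pi2+\varepsilon$, $\frac\pi2-\varepsilon$. Let $Z$ be the product of the double of $Q$ with a flat $(n-2)$-torus. Its cone-angles are at most $\pi+2\varepsilon$.

Translating one side of $Q$ produces a non-similar trapezoid $Q'$, and a cone-manifold $Z'$ with the same cone-angles. An affine conjugation of the holonomies would map the fixed set of each meridian to the corresponding fixed set. It would thus induce an affine map from $Q$ to $Q'$ which commutes with the rotation by $\pi+2\varepsilon$, and such a map is a similarity. So the bound $\pi$ in Theorem \ref{closed} cannot be increased.
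\end{rem}

\end{document}
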